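# Conformal rigidity is as hard as semidefinite feasibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is conformally rigid if uniform edge weights optimize its extreme Laplacian eigenvalues. We prove that recognizing such graphs is polynomial-time equivalent to exact semidefinite feasibility. This holds already for regular graphs of one fixed degree, and already for Cayley graphs. It follows from a universality theorem: every rational linear section of the density matrices is a projection of the set of rigidity certificates of such a graph. Unconditionally, we obtain non-rigid graphs that can be improved only by a doubly exponentially small amount, and rigid graphs all of whose certificates have exponential algebraic degree. Deciding whether the Lovász number of a Cayley graph attains Hoffman's bound is also equivalent to semidefinite feasibility.

## 1. Introduction

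Let $G=(V,E)$ be a connected simple graph on $N$ vertices. A *weighting* is a vector $w\in\mathbb R_{\ge0}^E$ with $\sum_e w_e=|E|$. Its Laplacian $L(w)$ has eigenvalues $0\le\lambda_2(w)\le\dots\le\lambda_N(w)$. We omit $w$ when all weights are $1$.

The graph is *lower rigid* if $\lambda_2(w)\le\lambda_2$ for every weighting, and *upper rigid* if $\lambda_N(w)\ge\lambda_N$ for every weighting. "Conformally rigid" means both in [ST, GST], and either in [Ni]. Our results cover all four notions.

A *lower certificate* is a map $f$ from $V$ to a Euclidean space with $Lf=\lambda_2f$ and $\|f(x)-f(y)\|=1$ on every edge. *Upper certificates* are defined in the same way with $\lambda_N$. A graph is lower (upper) rigid if and only if it has a lower (upper) certificate [ST, Proposition 4.3].

### Previous work

The optimization of $\lambda_2(w)$ goes back to Fiedler [F]; see also [SBXD, GHW]. Steinerberger and Thomas [ST] introduced conformal rigidity and proved it for edge-transitive and distance-regular graphs. Gouveia, Steinerberger and Thomas [GST] extended this to 1-walk-regular graphs and gave a criterion for abelian Cayley graphs. Niu [Ni] showed that one eigenvector suffices to certify a vertex-transitive graph, and developed exact algebraic certification methods. Assumpção, Coutinho and Godsil [ACG] characterized the stronger property of *total* conformal rigidity combinatorially, and showed that it is decidable in polynomial time.

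This work leaves three basic questions.

1. Does conformal rigidity have a structural or combinatorial characterization [Ni, §1]? Do the sporadic examples point to missing theorems [GST, §1.5]?
2. Can rigidity be decided and certified exactly and efficiently?
3. How close to rigid can a non-rigid graph be [Ni, §3]?

The answers involve *exact semidefinite feasibility* (SDF): given symmetric integer matrices $B_0,\dots,B_s$, is $B_0+\sum x_iB_i\succeq0$ for some real $x$? This problem is not known to lie in NP. It lies in NP if and only if it lies in coNP [R], and it is at least as hard as comparing numbers given by arithmetic circuits [TV].

The closest hardness result I know is due to Bhardwaj, Chen and Narayanan [BCN]. They prove that testing whether a given cut is the unique optimum of the Max-Cut relaxation is equivalent to SDF, even for unweighted graphs. To my knowledge, no hardness result was known for conformal rigidity.

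### Results

An *instance* is a list $\mathcal A=(A_1,\dots,A_m)$ of symmetric integer $n\times n$ matrices, written in binary. A *density matrix* is a real matrix $Y\succeq0$ of trace one. Put
$$\operatorname{err}(Y)=\max_i|\langle A_i,Y\rangle|,\qquad S(\mathcal A)=\{Y\text{ a density matrix}:\operatorname{err}(Y)=0\}.$$

**Theorem 1 (universality).** There are absolute constants $d_0,C$ and two deterministic polynomial-time algorithms that turn an instance $\mathcal A$ into a connected simple regular graph $G$. The first outputs a graph of degree $d=d_0$. The second outputs a Cayley graph of even degree $d$ with $\lambda_2=d/2$. In both cases $\lambda_N=3d/2$, and the following hold.

**(a)** The set of Gram matrices of lower certificates is mapped onto $S(\mathcal A)$ by a linear map with rational coefficients. The same holds for upper certificates. In particular, $G$ is both lower and upper rigid if $S(\mathcal A)\neq\emptyset$, and is neither otherwise.

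**(b)** If a density matrix $Y$ has $\operatorname{err}(Y)=\delta\le1$, then every weighting satisfies $\lambda_2(w)\le(1+C\delta)\lambda_2$ and $\lambda_N(w)\ge(1-C\delta)\lambda_N$.

**Theorem 2 (complexity).** Deciding any one of the four notions of rigidity is polynomial-time many-one equivalent to SDF. This remains true for $d_0$-regular graphs, and for Cayley graphs given by their adjacency matrices. For vertex-transitive graphs of any fixed degree, all four notions are decidable in polynomial time.

Consequently, a characterization of rigidity or of non-rigidity by polynomially checkable witnesses would put SDF in NP ∩ coNP. This is so even if it covered only Cayley graphs, or only $d_0$-regular graphs. The next theorem gives unconditional obstacles to numerical and to algebraic certification.

**Theorem 3.** There is $c>0$ such that each of these two classes contains arbitrarily large graphs of each of the following kinds.

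**(i)** The graph is neither lower nor upper rigid, but no weighting improves $\lambda_2$ or $\lambda_N$ by more than $2^{-2^{N^c}}$.

**(ii)** The graph is lower and upper rigid, but the Gram entries of every certificate generate an extension of $\mathbb Q$ of degree at least $2^{N^c}$.

Part (i) is optimal up to the exponent: in every graph, the best improvement of either eigenvalue is zero or at least $2^{-2^{N^{O(1)}}}$.

**Corollary 4.** Deciding vector 3-colourability, and deciding whether the Lovász number satisfies $\vartheta(\overline G)=3$, are each equivalent to SDF on both classes. So is deciding whether $\vartheta(G)$ equals Hoffman's ratio bound for a Cayley graph $G$.

The constant $d_0$ is very large, and the case of cubic graphs remains open.

Section 3 constructs the Cayley graphs, and Sections 4–6 the graphs of bounded degree. The delicate case is $\lambda_2$ in bounded degree, because gluing local gadgets tends to create smaller eigenvalues. We avoid this by rewiring a product of symmetric graphs in a way that no function of a single coordinate can detect.

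All implied constants below are absolute. We use Frobenius's theorem that, for an odd prime $p$, every nontrivial irreducible complex representation of $\mathrm{SL}_2(p)$ has dimension at least $(p-1)/2$.

## 2. Two preliminary reductions

### From chains to graphs

A *chain* is a symmetric stochastic matrix $P$ with rational entries. Its *edges* are the pairs $x,y$ with $P(x,y)>0$, including loops. Its *nontrivial eigenvalues* are those on functions of mean zero. A *$\theta$-certificate* is a vector-valued map $f$ with $Pf=\theta f$ in which every edge has length one.

We say that $P$ *encodes $\mathcal A$ at $\theta$* if the following hold.

- **(E1)** A rational linear map sends the set of Gram matrices of $\theta$-certificates onto $S(\mathcal A)$.
- **(E2)** If a density matrix has error $\delta\le1$, there is a map $f$ with $\mathbb Ef=0$ and $\mathbb E\|f\|^2=1$ in which every edge has squared length $2(1-\theta)(1+O(\delta))$.

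If $Pf=\theta f$, the mean squared length of a random step is $2(1-\theta)\mathbb E\|f\|^2$. So for (E2) it suffices to find such an eigenmap whose squared edge lengths are positive and have pairwise ratios $1+O(\delta)$.

**Lemma 5.** Let $\frac12\le\theta<1$. Suppose that:

- $P_+$ encodes $\mathcal A$ at $\theta$, and its nontrivial eigenvalues lie in $(-\frac12,\theta]$ and include $\theta$;
- $P_-$ encodes $\mathcal A$ at $-\frac12$, and its nontrivial eigenvalues lie in $[-\frac12,\theta)$ and include $-\frac12$.

Let $D$ be a common denominator of the entries of $P=P_+\otimes P_-$. In time polynomial in $D$ and the size of $P$, one can construct a connected simple graph $G$ satisfying (a) and (b) of Theorem 1. It is regular of an even degree $d$ that depends only on $D$, and has $\lambda_2=(1-\theta)d$ and $\lambda_N=3d/2$. If $P_\pm$ are random walks on groups, then $G$ is a Cayley graph.

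*Proof.* A product of nontrivial eigenvalues of $P_+$ and $P_-$ lies in $[-\theta/2,\theta^2]\subset(-\frac12,\theta)$. So the extreme nontrivial eigenvalues of $P$ are $\theta$ and $-\frac12$. Their eigenspaces are pulled back from $P_+$ and $P_-$ respectively.

We remove the weights by a regular bipartite replacement (compare [BCN]). Let $q$ be the least prime above $10D$, and enumerate the $q+1$ lines through the origin of $\mathbb F_q^2$. The vertices of $G$ are the pairs $(x,u)$, with $x$ a state of $P$ and $u\in\mathbb F_q^2$. Join $(x,u)$ to $(y,v)$ when $v-u$ is a nonzero vector on one of the first $10D\,P(x,y)$ lines. This graph is simple and has degree $d=10D(q-1)$. It is a Cayley graph when $P(x,y)$ depends only on $x^{-1}y$.

Decompose its normalized adjacency operator by the characters $\chi$ of $\mathbb F_q^2$. The block of $\chi$ has entries
$$\frac1d\sum_{k\le10D\,P(x,y)}\bigl(q\,\mathbf 1[\chi\text{ is trivial on line }k]-1\bigr).$$
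For trivial $\chi$ this block is $P$. A nontrivial $\chi$ is trivial on only one line. Its entries are then at most $P(x,y)/4$ in absolute value, so its block has norm at most $1/4$.

Thus $G$ is connected, and its extreme eigenspaces are pulled back from $P_\pm$. The edge set of $G$ projects onto the edge set of each $P_\pm$. Hence the certificates of $G$ are exactly the pullbacks of those of $P_\pm$, which gives (a).

For (b), pull back the maps in (E2). For any weighting $w$, their Rayleigh quotients
$$\sum_{xy\in E}w_{xy}\|f(x)-f(y)\|^2\Big/\sum_x\|f(x)\|^2$$
are $\lambda_2(1+O(\delta))$ and $\lambda_N(1+O(\delta))$ respectively. Both quotients lie in $[\lambda_2(w),\lambda_N(w)]$. ∎

### Short equations

Given variables $y_j$ and $r_k$, a *short equation* says that a sum of at most five terms vanishes. Each term is $\pm1$, $\pm y_j$ or $\pm r_k$, and repetitions are allowed.

**Lemma 6.** Let $\mathcal A$ and a rational linear map $y\mapsto X(y)\in\mathbb R^{n\times n}$ be given. In polynomial time one can construct a rational $\varepsilon\in(0,\frac1{10}]$ and short equations in $y$ and new variables $r$, with these properties.

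1. Every solution has $\operatorname{tr}X(y)=\varepsilon$ and $\langle A_i,X(y)\rangle=0$ for all $i$.
2. Suppose that $\|y\|_\infty\le2\varepsilon$ and $X(y)=\varepsilon Y$ for a density matrix $Y$. Then there is $r$ with $\|r\|_1\le\frac25$ such that each equation holds with error at most $\operatorname{err}(Y)$.

*Proof.* Choose a positive integer $Q$ such that $Q(\operatorname{tr}X(y)-z)$ and all $Q\langle A_i,X(y)\rangle$ are integer linear forms in $(y,z)$. Using binary expansions, compute these forms by a program of polynomially many steps, say $T$, each adding or subtracting two earlier values. Choose $K$ minimal such that $\varepsilon=4^{-K}$ satisfies
$$\varepsilon\le\min(\tfrac1{10},\tfrac1Q),\qquad T2^{T+1}\varepsilon\le\tfrac1{15}.$$

Introduce $r_1,\dots,r_K$ with the equations $4r_1=1$ and $4r_{k+1}=r_k$. Add one variable and its defining equation for each step of the program, with $r_K$ in place of $z$. Finally, require that the outputs vanish. All these equations are short, and property 1 is clear.

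For property 2, let the defining equations determine $r$. Each step produces a value of size at most $2^{T+1}\varepsilon$, so $\|r\|_1\le\frac13+\frac1{15}=\frac25$. The outputs are $0$ and $Q\varepsilon\langle A_i,Y\rangle$. ∎

## 3. Cayley graphs

A real function $\varphi$ on a finite group is *positive definite* if the matrix $(\varphi(x^{-1}y))$ is symmetric and positive semidefinite. We first express $\mathcal A$ by equations in such a function. We then build a random walk that enforces those equations.

### Equations on a group

Let $p\ge\max(23,2n)$ be the least such prime, and put $\Lambda=\mathrm{SL}_2(p)$. Let $\Pi$ be the permutation representation of $\Lambda$ on the $p+1$ points of the projective line. The action is 2-transitive, so the vectors with sum zero form an absolutely irreducible representation of dimension $p$.

For $i,j\le n$, put $w_i=(e_{2i-1}-e_{2i})/\sqrt2$ and $\rho(g)_{ij}=\langle w_i,\Pi(g)w_j\rangle$. The matrices $\rho(g)$ are rational, and $\rho(-g)=\rho(g)$. Schur orthogonality gives
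$$\sum_{g\in\Lambda}\langle Y,\rho(g)\rangle\,\rho(g)=(p^2-1)Y.\tag{1}$$
Apply Lemma 6 to the variables $(y_g)_{g\in\Lambda}$ and the map
$$X(y)=\frac1{2(p^2-1)}\sum_gy_g\,\rho(g).$$

Choose a prime $p'\ge23$, of polynomial size, exceeding twice the number of variables $r_k$. Put $h_k=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)\in\mathrm{SL}_2(p')$. The elements $\pm I$ and $\pm h_k^{\pm1}$ are all distinct. Let
$$\Gamma=\Lambda\times\mathrm{SL}_2(p'),\qquad e=(I,I),\qquad\iota=(I,-I).$$
Call a function on $\Gamma$ *odd* if $\varphi(\iota g)=-\varphi(g)$.

In each short equation substitute
$$1\mapsto\varphi(e),\qquad y_g\mapsto\varphi(g,I)+\varphi(-g,I),\qquad r_k\mapsto\varphi(I,h_k).\tag{2}$$
For odd positive definite $\varphi$, the result can be written as
$$\varphi(g_1)+\dots+\varphi(g_{10})=0.\tag{3}$$
Indeed, multiplying an argument by $\iota$ absorbs a minus sign. Unused places can be filled with a fixed element $g$ satisfying $g^2=\iota$, since then $\varphi(g)=\varphi(g^{-1})=-\varphi(g)=0$.

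Call the resulting tuples $(g_1,\dots,g_{10})$ *constraint words*. Close the set of constraint words under inverting all entries and under multiplying all entries by $\iota$. These operations change the left side of (3) at most by a sign.

**Lemma 7.**

1. Suppose $\varphi$ is odd and positive definite, $\varphi(e)=1$, and (3) holds for all constraint words. Then $X(y)/\varepsilon\in S(\mathcal A)$, where $y$ is given by (2).
2. For every density matrix $Y$ there is an odd positive definite $\varphi$ with $\varphi(e)=1$ and $X(y)=\varepsilon Y$ that satisfies each equation (3) with error at most $\operatorname{err}(Y)$.

*Proof.* In part 1, the matrix $(p^2-1)X(y)$ is a compression of
$$\sum_g\varphi(g,I)\Pi(g)=\frac1{|\Lambda|}\sum_{g,h}\varphi(g^{-1}h,I)\,\Pi(g)^{\mathsf T}\Pi(h)\succeq0.$$
The claim follows from Lemma 6.

For part 2, the function $\tau(g)=\langle Y,\rho(g)\rangle$ is positive definite, with $\tau(I)=1$ and $|\tau|\le1$. Put $y_g=2\varepsilon\tau(g)$. By (1), $X(y)=\varepsilon Y$. Take $r$ from Lemma 6.

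Define $\psi$ on $\mathrm{SL}_2(p')$ by
$$\psi(\pm I)=\pm(1-\varepsilon),\qquad\psi(\pm h_k)=\psi(\pm h_k^{-1})=\pm r_k,$$
and $\psi=0$ elsewhere. Convolution by $\psi$ kills the functions invariant under $-I$. On their orthogonal complement it is at least $2(1-\varepsilon-2\|r\|_1)>0$. So $\psi$ is positive definite.

On either factor of $\Gamma$, the function $\sigma=\mathbf 1_{\{I\}}-\mathbf 1_{\{-I\}}$ is positive definite. Hence
$$\varphi(g,h)=\sigma(g)\psi(h)+\varepsilon\,\tau(g)\sigma(h)$$
is odd and positive definite. Under (2) it gives exactly $1$, $y$ and $r$. ∎

### The random walks

A *base word* is a tuple $(g_1,\iota g_1^{-1},\dots,g_5,\iota g_5^{-1})$ with all $g_i\in\Gamma\setminus\{e,\iota\}$. Every odd positive definite function satisfies (3) on base words.

Choose a random $s\in\Gamma^{20}$ as follows. With probability $1/|\Gamma|$ take a uniform constraint word, and otherwise take a uniform base word. Put its entries in ten distinct coordinates, chosen by a uniform injection. Put $e$ in the other coordinates.

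Let $P_+$ be the walk $x\mapsto xs$ on $\Gamma^{20}$, and let $P_-$ be the walk $x\mapsto xs(\iota,\dots,\iota)$. The law of $s$ is invariant under inversion, so both are chains. Their sizes and common denominators are polynomially bounded. Define
$$\mathcal W=\Bigl\{x\mapsto\sum_{c=1}^{20}f_c(x_c):\text{each }f_c\text{ is odd}\Bigr\}.$$

**Lemma 8.** The chain $P_\pm$ acts on $\mathcal W$ as $\pm\frac12$. All its other nontrivial eigenvalues lie in $(-\frac12,\frac12)$.

*Proof.* The eigenvalues of $P_+$ are those of the matrices $\mathbb E\,\pi(s)$, where $\pi=\pi_1\otimes\dots\otimes\pi_{20}$ is irreducible. For $P_-$ these matrices are multiplied by the sign $\prod_c\pi_c(\iota)$. So it suffices to treat $P_+$.

Suppose that exactly one factor $\pi_c$ is nontrivial. Then $\mathbb E\,\pi(s)=\frac12I+\frac12\mathbb E\,\pi_c(g)$, where $g$ is a random entry of the random word.

If $\pi_c(\iota)=-I$, the last expectation vanishes, because $g$ and $\iota g$ have the same law. These representations make up $\mathcal W$.

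If $\pi_c(\iota)=I$, base words contribute $-(1-\frac1{|\Gamma|})\frac2{|\Gamma|-2}I$ to that expectation. Constraint words contribute a Hermitian matrix of norm at most $1/|\Gamma|$. The sum is negative definite, so the eigenvalues of $\mathbb E\,\pi(s)$ lie in $[0,\frac12)$.

Now suppose that at least two factors are nontrivial. The word misses two given coordinates with probability $\frac{10\cdot9}{20\cdot19}<\frac14$. Fix a placement that meets a nontrivial factor, and average over base words. The average is a tensor product of contractions. One of them is
$$\pm\mathbb E_g\,\pi_c(g)\otimes\pi_{c'}(g^{-1}),$$
with $\pi_c,\pi_{c'}$ not both trivial.

For $g$ uniform on all of $\Gamma$, Schur orthogonality shows that this expectation is zero if $\pi_c\not\cong\pi_{c'}$. If $\pi_c=\pi_{c'}$, it is the swap of the two factors divided by $\dim\pi_c\ge11$. Excluding $e$ and $\iota$ changes it by at most $4/|\Gamma|$ in norm. Allowing also for constraint words, we get
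$$\|\mathbb E\,\pi(s)\|\le\tfrac14+\tfrac1{11}+\tfrac5{|\Gamma|}<\tfrac12.\qquad∎$$

**Lemma 9.** The chain $P_\pm$ encodes $\mathcal A$ at $\pm\frac12$.

*Proof.* Let $f$ be a certificate. By Lemma 8, $f(x)=\sum_cf_c(x_c)$ with each $f_c$ odd. Put
$$\varphi_c(g)=\mathbb E_{x\in\Gamma}\langle f_c(x),f_c(xg)\rangle,\qquad\varphi=\sum_c\varphi_c.$$
Then $\varphi$ is odd and positive definite. It depends rationally and linearly on the Gram matrix of $f$, since each $f_c$ is obtained by averaging $f$. Also, $\varphi(e)=\mathbb E\|f\|^2$ equals $1$ for $P_+$ and $\frac13$ for $P_-$.

Each $f_c$ has mean zero. So for every possible value of $s$,
$$1=\mathbb E_x\|f(x)\mp f(xs)\|^2=2\varphi(e)\mp2\sum_c\varphi_c(s_c).$$
In both cases this gives $\sum_c\varphi_c(s_c)=\varphi(e)/2$. Averaging over the placements of one word yields
$$\tfrac12\varphi(e)+\tfrac1{20}\sum_{t=1}^{10}\varphi(g_t)=\tfrac12\varphi(e).$$
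Thus (3) holds, and Lemma 7 maps $\varphi/\varphi(e)$ to a point of $S(\mathcal A)$.

Conversely, given a density matrix $Y$, take $\varphi$ from Lemma 7. Choose unit vectors $v(x)$ with $\langle v(x),v(y)\rangle=\varphi(x^{-1}y)$. Since $\varphi(\iota)=-1$, the map $v$ is odd. Hence
$$f(x)=20^{-1/2}\bigl(v(x_1),\dots,v(x_{20})\bigr)$$
is an eigenmap of both chains and consists of unit vectors. An edge of $P_\pm$ arising from the word $(g_t)$ has squared length
$$2\mp\Bigl(1+\tfrac1{10}\sum_t\varphi(g_t)\Bigr).$$
This proves (E2). If $Y\in S(\mathcal A)$, a multiple of $f$ is a certificate that maps to $Y$. This proves (E1). ∎

Lemma 5 with $\theta=\frac12$ now proves Theorem 1 for Cayley graphs.

## 4. Orthogonality systems

Both constructions of bounded degree start from the same normal form.

A *configuration* consists of unit vectors $a_i^t,b_i^t$, for $i\le M$ and $t\le20$, such that vectors with different $t$ are orthogonal. The vectors with a given $t$ form a *replica*. A *relation* is a condition
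$$\Bigl\langle\sum_{t\in J}\sigma_tx_t,\ \sum_{t\in J}y_t\Bigr\rangle=0,\tag{4}$$
where $\emptyset\ne J\subseteq\{1,\dots,20\}$, $\sigma_t=\pm1$, and $x_t,y_t$ are specified vectors of replica $t$. In a configuration, the left side equals $\sum_t\sigma_t\langle x_t,y_t\rangle$.

**Lemma 10.** From $\mathcal A$ one can construct, in polynomial time, a number $M$ and a list of relations with these properties.

1. A rational linear map sends the Gram matrix of every configuration satisfying the relations into $S(\mathcal A)$.
2. Let $Y$ be a density matrix, and let $\Sigma\succeq\frac12I$ be an $M\times M$ matrix with unit diagonal. There is a configuration that maps to $Y$ and satisfies each relation with error at most $\operatorname{err}(Y)$. Each of its families $(a_i^t)_i$ and $(b_i^t)_i$ has Gram matrix $\Sigma$.

*Proof.* Apply Lemma 6 with $y$ the entries of a symmetric matrix $X(y)$. Assign to each variable a position where it occurs in
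$$Z=X(y)\oplus\begin{pmatrix}1&r^{\mathsf T}\\r&I\end{pmatrix},$$
and let $M$ be the size of $Z$.

First impose two-term relations saying that all replicas have the same Gram matrix. Then, in each short equation, replace the constant $1$ by $\langle a_1,a_1\rangle$. Replace the variable in position $(i,j)$ by $\langle a_i-b_i,a_j-b_j\rangle$. Expanding gives at most twenty signed inner products. Read each one in a different replica to obtain a relation (4).

Suppose a configuration satisfies the relations. The leading $n\times n$ block of the Gram matrix of $(a_i^1-b_i^1)_i$ is positive semidefinite. By Lemma 6, dividing it by $\varepsilon$ gives a point of $S(\mathcal A)$. This proves part 1.

For part 2, take $X(y)=\varepsilon Y$, and take $r$ from Lemma 6. Then $0\preceq Z\preceq2I\preceq4\Sigma$. In two orthogonal spaces, choose vectors $u_i$ with Gram matrix $\Sigma-Z/4$ and vectors $v_i$ with Gram matrix $Z/4$. Put $a_i=u_i+v_i$ and $b_i=u_i-v_i$. Both families have Gram matrix $\Sigma$, and $(a_i-b_i)_i$ has Gram matrix $Z$. Take twenty orthogonal copies. ∎

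## 5. Bounded degree: the upper problem

**Proposition 11.** In polynomial time one can construct a chain $P_-$, with entries in $\frac1{24}\mathbb Z$, that encodes $\mathcal A$ at $-\frac12$. Its nontrivial eigenvalues include $-\frac12$ and lie in $[-\frac12,1-c_0]$, for an absolute constant $c_0>0$.

A *triple system* is a set of variables with a multiset of three-element subsets. A *solution* assigns unit vectors to the variables so that each triple sums to zero. Our gadget is the root system $D_5=\{\pm e_i\pm e_j:i<j\le5\}$. It has one variable for each root, and one triple for each three roots with sum zero.

**Lemma 12.** The solutions of the gadget are exactly the maps $\alpha\mapsto U\alpha/\sqrt2$, where $U$ is a linear isometric embedding of $\mathbb R^5$.

*Proof.* These maps are solutions. Conversely, let $f$ be a solution, and put $s_{ij}=f(e_i-e_j)+f(e_j-e_i)$. Then $s_{ij}+s_{jk}+s_{ki}=0$ for distinct $i,j,k$.

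Add these equations for $ijk$ and $ijl$, and subtract those for $ikl$ and $jkl$. This gives $s_{ij}=s_{kl}$ for disjoint pairs. The disjointness graph on pairs is the Petersen graph, which is connected. So all $s_{ij}$ are equal, and hence zero. Changing signs of coordinates shows that $f(-\alpha)=-f(\alpha)$ for every root.

It follows that $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever all three are roots. By induction on height, $f$ agrees with the linear map determined by its values on the simple roots. Finally, the equations $\|f(e_i)\pm f(e_j)\|=1$ force the $f(e_i)$ to be orthogonal, with squared norm $\frac12$. ∎

*Proof of Proposition 11.*

**Step 1: expressing the relations.** Attach a fresh gadget and identify some of its roots with existing variables. In this way we can impose any of the following conditions:

- $y=-x$;
- $x\perp y$;
- $x_1,\dots,x_4$ are orthonormal and $y=\frac12(x_1+\dots+x_4)$.

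For the last condition, use the roots $e_1\pm e_2$, $e_3\pm e_4$ and $e_1+e_3$. Unit vectors satisfying the condition always extend to the gadget, after enlarging the ambient space.

Start with the variables $a_i^t,b_i^t$, and impose orthogonality between replicas. For each relation (4), pad each of its two sums to 64 terms with new variables. Require these to be orthogonal to each other and to all $a_i^t,b_i^t$. Negations and three rounds of half-sums then produce the two padded sums divided by $8$. Require these two vectors to be orthogonal.

The solutions of this system restrict to exactly the configurations that satisfy the relations.

**Step 2: bounded occurrence and expansion.** This step uses the copy-and-expander idea of [PY]. Replace each variable by one copy for each triple containing it. Link consecutive copies $x,x'$ by triples $\{x,u,v\}$ and $\{x',u,v\}$, with $u,v$ new. These force $x=x'$ and nothing else. Every variable now lies in at most three triples.

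Add unused variables until their number is a square, and place an 8-regular Gabber–Galil expander [GG] on them. For each of its non-loop edges $xy$, add five new variables and the triples
$$\{x,u_1,u_2\},\qquad\{u_2,u_3,u_4\},\qquad\{u_4,u_5,y\}.$$
These do not restrict the unit vectors $x,y$. To see this, take $u_2=-\frac12x+\frac{\sqrt3}2z$, where $z$ is a unit vector orthogonal to $x$ and $y$. Then $\langle u_2,y\rangle\ge-\frac12$. Hence there is a unit vector $u_4$ with inner product $-\frac12$ with both $u_2$ and $y$. The triples now determine $u_1,u_3,u_5$, and these are unit vectors.

Each variable lies in at most eleven triples. The zero-sum equations also have a nonzero scalar solution: put $(u_1,u_2,u_3)=(1,-1,1)$ on one expander edge, and zero elsewhere.

**Step 3: regularity.** Take three copies $x^0,x^1,x^2$ of the system. Add each triple $\{x^0,x^1,x^2\}$ enough times that every variable lies in exactly twelve triples. Each is added at least once.

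A solution extends by $x^j=e^{2\pi ij/3}x$ in the complexified space, viewed as a real space. The nonzero scalar solution extends by taking real parts.

Replace each triple by a triangle, and let $P_-$ be the simple random walk on the resulting 24-regular multigraph. Then
$$24\,\langle f,(P_-+\tfrac12I)f\rangle=\sum_{\{x,y,z\}}\bigl(f(x)+f(y)+f(z)\bigr)^2.$$
So $-\frac12$ is the least eigenvalue, and its eigenspace is defined by the zero-sum equations.

The vertices of a unit equilateral triangle centred at the origin have norm $1/\sqrt3$. Therefore the certificates are exactly the solutions divided by $\sqrt3$. Lemma 10, with $\Sigma=I$, gives (E1).

For (E2), start from the configuration of Lemma 10, whose errors are at most $\delta$. Only the final orthogonality gadget of each relation can fail. Fill it as if one of its two prescribed vectors had been moved by $O(\delta)$ to make them orthogonal. All vectors remain unit vectors, and every triple has sum $O(\delta)$. Thus all squared edge lengths are $3+O(\delta)$. Step 3 makes the mean zero.

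Finally, the multigraph has bounded degree and contains the expander with each edge replaced by a path of length three. Every vertex is within distance three of an expander vertex. Let $\bar f$ be the mean of $f$ on the expander vertices. The expander's Poincaré inequality and Cauchy–Schwarz along these short paths give
$$\sum_x(f(x)-\bar f)^2\le O(1)\sum_{\text{edges }xy}(f(x)-f(y))^2.$$
This supplies $c_0$. ∎

## 6. Bounded degree: the lower problem

Fix an integer $B>\max(1000,1/c_0)$.

**Proposition 13.** In polynomial time one can construct a chain $P_+$ that encodes $\mathcal A$ at some $\theta\in(1-\frac1B,1)$. Its nontrivial eigenvalues include $\theta$ and lie in $(-\frac12,\theta]$. Its entries have a common denominator that depends only on $B$.

Propositions 11 and 13, together with Lemma 5, complete the proof of Theorem 1. The rest of this section proves Proposition 13. Take $M$ and the relations from Lemma 10.

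### 6.1 A graph with many nearly orthogonal edges

As in [HSZZ], we use representation theory to force a large second eigenspace. Choose a sufficiently large prime $p$, of polynomial size. We require that it exceed $8M^2$, and also exceed $20M$ plus the number of relations. In $\mathrm{SL}_2(p)$ put
$$j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad g_1=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad g_2=jg_1j^{-1}.$$
The elements $g_1,g_2$ have order three, and conjugation by $j$ exchanges them. The elements $j,g_1$ generate $\mathrm{SL}_2(p)$, since $j^{-1}g_1$ is an elementary matrix. So $\langle g_1,g_2\rangle$ is a noncentral normal subgroup, and hence is the whole group.

Let $H$ be the Cayley graph with generators $g_1^{\pm1},g_2^{\pm1}$. It is connected, 4-regular and edge-transitive. Its edges split into triangles, so its random walk $P_H$ has no eigenvalue below $-\frac12$.

Let $\mu=1-\gamma$ be the second largest eigenvalue of $P_H$. By the Alon–Boppana bound, $\mu\ge\frac12$ once $p$ exceeds an absolute constant. Thus every nontrivial eigenvalue has absolute value at most $\mu$. By Frobenius's theorem, the $\mu$-eigenspace has dimension $D\ge4M^2$.

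Map $V(H)$ to $\mathbb R^D$ by an orthonormal basis of that eigenspace. By edge-transitivity all edges have the same length. Rescale the map so that this length is one, and call it $\kappa$.

The edge vectors satisfy $\mathbb E_e\,\kappa_e\kappa_e^{\mathsf T}=I/D$, because the Laplacian is scalar on the eigenspace. We can therefore choose oriented edges $(u_i,v_i)$, for $i\le M$, one at a time, so that the vectors $\kappa_i=\kappa(v_i)-\kappa(u_i)$ satisfy
$$\sum_{i<k}\langle\kappa_i,\kappa_k\rangle^2\le\frac{k-1}D.$$
Their Gram matrix $\Sigma$ has $\|\Sigma-I\|_F^2\le M^2/D\le\frac14$. Hence $\Sigma\succeq\frac12I$.

This choice takes polynomial time. The inner products are read from the spectral projector, using exact linear algebra and sign tests in the single number field $\mathbb Q(\mu)$. That field has a defining polynomial of polynomial degree and bit size. Only the chosen edges enter the construction below.

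### 6.2 A labelled product chain

Take 21 *blocks*, each with four coordinates named $a,b,a',b'$. Each coordinate ranges over $V(H)$. Call these 84 coordinates the *data coordinates*. The first twenty blocks correspond to the replicas, and the last is used for addresses.

Define a chain on $V(H)^{84}$ as follows. Independently in each block, select each of the four coordinates with probability $1/B$, or none with probability $1-4/B$. Thus at most one coordinate per block is selected. Every selected coordinate takes a random step in $H$.

Call the edges of this chain *base edges*, and call their transition probabilities *weights*. Give each base edge a *label*, equal to the number of coordinates it moves. The label will be its prescribed squared length. Each base edge has weight at least $4\eta$, where $\eta=\frac14(4B)^{-21}$.

We now make local modifications, called *switches*. In a switch, each participating coordinate is confined to the ends of one chosen edge $(u_i,v_i)$. To *flip* the coordinate is to exchange these ends. All other coordinates are fixed. A symbol such as $a_i^t$ refers to coordinate $a$ of block $t$, confined to $\{u_i,v_i\}$. Its *primed version* uses coordinate $a'$ and the same edge.

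**Equality switches.** Make one for each symbol $x\in\{a_i,b_i:i\le M\}$ and each pair of blocks $(t,t+1)$ with $t=1,3,\dots,19$.

Number the participating coordinates 1 to 4: first $x^t$ and its primed version, then $x^{t+1}$ and its primed version. Write $0$ for $u_i$ and $1$ for $v_i$. The switch uses the eight states in $\{0,1\}^4$ with odd sum.

Subtract weight $\eta$ from each edge among these states that flips $\{1,3\}$ or $\{2,4\}$. Add, with weight $\eta$, each edge that flips $\{1,2\}$ or $\{3,4\}$. A new edge has label $4$ if its two flipped entries are equal, and label $0$ otherwise. By parity, each state receives one new edge of each label.

**Orthogonality switches.** Make one for each relation (4).

Let $F$ consist of the coordinates of the $x_t$, and let $F'$ consist of the primed coordinates of the $y_t$. Choose a starting state in which each of these coordinates is at the tail of its edge, except that $x_t$ is at the head when $\sigma_t=-1$. Flipping $F$ and flipping $F'$ generate a 4-cycle of base edges, each with label $|J|$.

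Subtract weight $\eta$ from its four sides. Add its two diagonals, with weight $\eta$ and label $2|J|$. At each of its four states, add a loop with weight $\eta$ and label $0$.

Give each switch its own value of one coordinate in block 21. There are fewer than $p$ switches, so this is possible. Different switches then use disjoint sets of states.

At every state, each switch preserves three quantities:

- the total weight;
- the sum of weight times label, which is $84/B$;
- the law of the next value of each single coordinate.

Moreover, each base edge keeps at least three quarters of its weight, and all labels are at most $40$. Let $K_\ell$ be the symmetric matrix of the weights of edges with label $\ell$, after all switches.

**Padding.** Add $R=42(B-2)$ *padding coordinates*, each ranging over $V(H)$. Let $Q_k$ be the chain on them in which a uniformly random set of $k$ coordinates take independent steps in $H$. Define
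$$P_+=\sum_\ell K_\ell\otimes Q_{42-\ell}.$$
This is a chain of polynomial size. Its entries have a common denominator depending only on $B$. Let $P^\circ$ be the chain defined in the same way without the switches.

### 6.3 The spectrum

From every state, each data coordinate moves with probability $1/B$. So does each padding coordinate, because
$$\frac{42-84/B}{R}=\frac1B.$$
On functions of any one coordinate, both $P_+$ and $P^\circ$ therefore act as $I-\frac1B(I-P_H)$.

Let $\mathcal U$ be the space of sums of functions of one coordinate. Both chains preserve $\mathcal U$, and by symmetry they preserve $\mathcal U^\perp$. The largest nontrivial eigenvalue on $\mathcal U$ is
$$\theta=1-\gamma/B.$$
Its eigenspace in $\mathcal U$ consists of the sums $\sum_cf_c(x_c)$ with $P_Hf_c=\mu f_c$.

The space $\mathcal U^\perp$ has an orthogonal basis of products of eigenfunctions of $P_H$, each with at least two nonconstant factors. These products are eigenfunctions of $P^\circ$.

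Fix one, with nonconstant factors in coordinates $c$ and $c'$. Given that $c$ moves in $P^\circ$, the probability that $c'$ moves is at most $1/(B-2)\le\frac12$. So at least one of them moves with probability at least $3/(2B)$. On that event, averaging over the steps multiplies the function by a number of absolute value at most $\mu$. Its eigenvalue is therefore at most $1-3\gamma/(2B)$.

Entrywise, $P_+\ge\frac34P^\circ$. Comparing Dirichlet forms gives
$$I-P_+\succeq\tfrac34(I-P^\circ)\succeq\frac{9\gamma}{8B}I\qquad\text{on }\mathcal U^\perp.$$
Hence $\theta$ is the largest nontrivial eigenvalue of $P_+$, and its whole eigenspace is the one described above.

It remains to bound the least eigenvalue. An eigenvalue of $Q_{42}$ is the expected product of 42 numbers sampled without replacement from a list of $R$ numbers in $[-1,1]$. With replacement, the expectation would be an even power, hence nonnegative. The two samples can be coupled to differ with probability at most $42^2/(2R)$. Thus $Q_{42}\succeq-(42^2/R)I$.

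Every data state has a loop with label $0$ and weight at least $1-84/B$. Consequently
$$P_+\succeq-\Bigl(\frac{42^2}R+\frac{84}B\Bigr)I\succ-\tfrac12I.$$

### 6.4 The certificates

Take a $\theta$-certificate, and rescale it so that every edge has squared length $42$. By §6.3, it has the form $f(x)=\sum_cf_c(x_c)$.

Fix a data edge with label $\ell$ and displacement $\xi$. Combine it with a random step of $Q_{42-\ell}$ from a uniform starting state. Given the set of moving padding coordinates, their displacements are independent and have mean zero. Averaging gives
$$\|\xi\|^2+(42-\ell)s=42,$$
where $s$ is the mean squared edge length of the maps $f_c$ over all padding coordinates. A base loop gives $s=1$. Therefore *every data edge has squared length equal to its label*.

Define $a_i^t=f_{(t,a)}(v_i)-f_{(t,a)}(u_i)$. Define $b_i^t$ and the primed vectors in the same way. Then:

- Base edges with label $1$ show that these are unit vectors.
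- Base edges with label $2$ show that vectors from different blocks are orthogonal.
- The label-$0$ edges of the equality switches show that each vector equals its primed version.
- In an orthogonality switch, the sides are therefore the two sums in (4), each of squared length $|J|$. The diagonals have squared length $2|J|$, so (4) holds.

Lemma 10 now maps the certificate into $S(\mathcal A)$, by a rational linear map of its Gram matrix.

Conversely, let $Y$ be a density matrix with error $\delta\le1$. Take the configuration of Lemma 10 for the matrix $\Sigma$ of §6.1. The families $(a_i^t)_i$, $(b_i^t)_i$ and $(\kappa_i)_i$ have the same Gram matrix. So there are linear isometric embeddings $U_a^t,U_b^t$ of $\mathbb R^D$ with
$$U_a^t\kappa_i=a_i^t,\qquad U_b^t\kappa_i=b_i^t.$$
After enlarging the ambient space, we may take the images for different $t$ to be orthogonal. Put
$$f_{(t,a)}=f_{(t,a')}=U_a^t\kappa,\qquad f_{(t,b)}=f_{(t,b')}=U_b^t\kappa.$$
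For each remaining coordinate, use a copy of $\kappa$ in a new orthogonal space.

The sum $f$ satisfies $P_+f=\theta f$. Base edges, loops and the new edges of equality switches have squared length exactly equal to their labels. The diagonals of orthogonality switches have squared length within $2\delta$ of their labels. Padding adds exactly $42-\ell$.

Thus every edge of $P_+$ has squared length in $[42-2\delta,42+2\delta]$, which proves (E2). If $Y\in S(\mathcal A)$, then $f/\sqrt{42}$ is a certificate that maps to $Y$. This proves (E1), and completes the proofs of Proposition 13 and Theorem 1. ∎

## 7. Consequences

A rational linear space of symmetric matrices defines an instance: let the $A_i$ be integer matrices spanning its orthogonal complement. Then $S(\mathcal A)\neq\emptyset$ exactly when the space contains a nonzero positive semidefinite matrix.

### Proof of Theorem 2

**Hardness.** We use a standard repeated-squaring argument; see also [BCN]. By [PK], a feasible SDF system has a solution with $|x_i|\le2^{2^k}$, where $k$ is a fixed polynomial in the input length.

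Take variables $u,t_1,\dots,t_k,z_1,\dots,z_s$, and put $t_0=u/2$. Consider the space of block-diagonal matrices with blocks
$$t_kB_0+\sum_iz_iB_i,\qquad u-t_k,\qquad u\pm z_i,\qquad\begin{pmatrix}t_{j+1}&t_j\\t_j&u\end{pmatrix}\quad(0\le j<k).\tag{5}$$
A positive semidefinite member with $u=0$ is zero. One with $u=1$ has $t_k\ge2^{-2^k}>0$, so $z/t_k$ solves the SDF system. Conversely, a solution $x$ within the bound gives such a member, with $u=1$, $t_j=2^{-2^j}$ and $z=t_kx$. Now apply Theorem 1(a).

**Reduction to SDF.** We must avoid the possibly irrational numbers $\lambda_2,\lambda_N$. Let $L_e$ be the Laplacian of the single edge $e$, and let $\Pi_0$ be the projection orthogonal to the constants. For $\alpha\ge0$ consider
$$\Phi\succeq0,\qquad\Phi\mathbf 1=0,\qquad\langle L_e,\Phi\rangle=\alpha\quad(e\in E).$$
Let $\mathrm{Low}(\alpha)$ add the constraint $(\operatorname{tr}\Phi)L\succeq\alpha|E|\Pi_0$. Let $\mathrm{Up}(\alpha)$ instead add $(\operatorname{tr}\Phi)L\preceq\alpha|E|\Pi_0$. Both systems are rational and linear in $(\Phi,\alpha)$.

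The common constraints imply
$$\lambda_2\operatorname{tr}\Phi\le\langle L,\Phi\rangle=\alpha|E|\le\lambda_N\operatorname{tr}\Phi.$$
Equality on either side means that the range of $\Phi$ lies in the corresponding eigenspace. The added constraint is exactly the reverse inequality. So, for $\alpha>0$, the two systems are feasible exactly for lower and upper rigid graphs respectively. Both are feasible for $\alpha=0$.

For "both", use $\mathrm{Low}(1)$ and $\mathrm{Up}(1)$ with separate matrix variables. For "either", use $\mathrm{Low}(\alpha)$ and $\mathrm{Up}(1-\alpha)$ with a variable $\alpha\in[0,1]$.

**Vertex-transitive graphs of fixed degree $d$.** There are at most $d$ edge orbits, and they can be computed in polynomial time [Lu]. By concavity of $\lambda_2(w)$, it suffices to consider weightings that are constant on orbits.

Lower rigidity fails exactly when some such $w$ and some real $t$ satisfy $L(w)\succeq t\Pi_0$ and $L\not\succeq t\Pi_0$. These are sign conditions on the coefficients of characteristic polynomials, in at most $d+1$ variables. The coefficients can be computed in polynomial time by interpolation. Existential sentences over the reals with a fixed number of variables are decidable in polynomial time [BPR]. Upper rigidity is handled in the same way. ∎

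### Proof of Theorem 3

For (i), keep only the $2\times2$ blocks in (5), and set $t_k=0$. Positive semidefiniteness forces $t_{k-1}=\dots=t_0=0$, and hence $u=0$. So $S(\mathcal A)=\emptyset$.

This space is defined by equations with bounded integer coefficients. The values $u=1$ and $t_j=2^{-2^j}$ violate only the equation $t_k=0$. Dividing by the trace gives a density matrix of error at most $2^{-2^k}$. Theorem 1 gives a graph on $N\le k^{O(1)}$ vertices that is neither lower nor upper rigid. No weighting improves either eigenvalue by more than $CN2^{-2^k}$.

For (ii), let $q$ range over the first $k$ primes. Use variables $u,x_q$ and the blocks
$$\begin{pmatrix}qu&x_q\\x_q&u\end{pmatrix},\qquad\begin{pmatrix}x_q&qu\\qu&qx_q\end{pmatrix}.$$
The nonzero positive semidefinite members are exactly those with $u>0$ and $x_q=u\sqrt q$ for all $q$. By Theorem 1(a), the graph is lower and upper rigid, and the field generated by the Gram entries of any certificate contains every $\sqrt q$. Its degree is at least $2^k$, while $N\le k^{O(1)}$.

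In both families $N\to\infty$. Indeed, a fixed non-rigid graph has a fixed positive improvement, and a fixed rigid graph has an algebraic certificate. This proves (i) and (ii) for a sufficiently small $c$.

Finally, the best improvement in an $N$-vertex graph is defined by a first-order formula over the reals. The formula has $O(N^2)$ variables, a bounded number of quantifier blocks, and polynomially many polynomials of bounded degree with polynomially bounded integer coefficients. By effective quantifier elimination [BPR, Chapter 14], the improvement is a root of a nonzero integer polynomial whose coefficients have $2^{N^{O(1)}}$ bits. Cauchy's lower bound for nonzero roots finishes the proof. ∎

The degree bound in (ii) also applies to the single-eigenvector certificates of [Ni]. Averaging the Gram matrix of such a vector over the group gives the Gram matrix of a certificate over the same field. In the Cayley examples, this happens although both extreme eigenvalues are integers.

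### Proof of Corollary 4

A vector 3-colouring assigns unit vectors to the vertices, with inner product at most $-\frac12$ on each edge. The number $\vartheta(\overline G)$ is the least $t>1$ for which there are unit vectors with inner product exactly $-1/(t-1)$ on each edge [KMS].

The graphs of Theorem 1 have least adjacency eigenvalue $-d/2$. For any unit vectors, the mean inner product over the edges is therefore at least $-\frac12$, with equality only for an eigenmap. So $\vartheta(\overline G)\ge3$, and every vector 3-colouring is a multiple of an upper certificate.

Conversely, when $S(\mathcal A)\neq\emptyset$, Sections 3 and 5 give unit vectors with inner product exactly $-\frac12$ on every edge. Thus vector 3-colourability, $\vartheta(\overline G)=3$ and $S(\mathcal A)\neq\emptyset$ are equivalent.

For a Cayley graph, $\vartheta(G)\vartheta(\overline G)=N$ [Lo]. Hoffman's bound is $N(1-d/\lambda_N)$, which equals $N/3$ for our graphs. This proves all the hardness claims.

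For the reverse reductions, vector 3-colourability is itself an SDF system. The equation $\vartheta=t$ is expressed by requiring feasible points of value $t$ in both the primal and dual semidefinite programs for $\vartheta$. Finally, a Cayley graph attains Hoffman's bound exactly when there are unit vectors with inner product $1-\lambda_N/d$ on every edge. Such vectors form a multiple of an upper certificate. Conversely, averaging the Gram matrix of any upper certificate over the group produces them, up to scale. So this problem is upper rigidity, which reduces to SDF by Theorem 2. ∎
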